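\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym}
\usepackage{hyperref}
\makeatletter
\renewcommand{\subsubsection}{\@startsection{subsubsection}{3}{0mm}%
{\medskipamount}{-0.3em}{\normalfont\normalsize\itshape}}
\makeatother
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{ddd}[theorem]{Definition}

\newcommand{\proof}{\noindent{\it Proof.}\quad}
\newcommand{\hB}{\hspace*{\fill}$\Box$\par\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Hom}{\mathtt{Hom}}
\newcommand{\pr}{\mathtt{pr}}
\newcommand{\id}{\mathtt{id}}
\newcommand{\PrAb}{\mathrm{Pr}_{\mathtt{Ab}}}
\newcommand{\ShAb}{\mathtt{Sh}_{\mathtt{Ab}}}

\title{The Weil complex of an $S^1$-gerbe and twisted de Rham cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

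\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

\subsubsection{}
A closed three-form $\lambda$ on a manifold $X$ becomes exact if one adjoins to
the de Rham algebra $\Omega^\cdot(X)$ a variable $z$ of degree two with
differential $\lambda$. In large degrees the resulting complex computes the
two-periodic $\lambda$-twisted de Rham cohomology of $X$. Bunke, Schick and
Spitzweck \cite[Theorem 1.1]{BSS} showed that this complex has an intrinsic
meaning when $\lambda$ represents the class of an $S^1$-gerbe $f:G\to X$. It is
the derived push-forward along $f$ of the constant sheaf $\R$.

\subsubsection{}
The purpose of this note is to give a short proof of their theorem. We enlarge the
de Rham complex of $G$, without changing its cohomology, by a copy of the Weil
algebra of $S^1$. An averaging argument shows that the terms of the enlarged
complex are acyclic for $f_*$, and that its push-forward is the twisted de Rham
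complex itself.

\subsection{Statement of the theorem}

\subsubsection{}\label{sites}
We work with the definitions of \cite{BSS}, which we now recall. Manifolds are
Hausdorff and second countable, and their category is tacitly replaced by an
equivalent small one. The site $\bG$ of a smooth stack $G$ has as objects the
representable submersions $V\to G$ with $V$ a manifold. A morphism is an arbitrary
smooth map $V'\to V$ together with a two-isomorphism between the two maps
$V'\to G$. The coverings are the jointly surjective families of submersions.
In particular a manifold $X$ has a site $\bX$, whose objects are the submersions
$U\to X$.

We write $i:\ShAb\bG\to\PrAb\bG$ for the inclusion of abelian sheaves into abelian
presheaves, $i^\sharp$ for the exact functor of sheafification, and $\R_\bG$ for
the constant presheaf with value $\R$.

\subsubsection{}\label{push}
Let $f:G\to X$ be a gerbe with band $S^1=\R/\Z$ over a manifold. Thus $f$ has local
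sections, any two objects of $G(V)$ over the same map $V\to X$ are locally
isomorphic, and the automorphism group of each object of $G(V)$ is identified with
$C^\infty(V,S^1)$, compatibly with isomorphisms and pull-backs.

For $U\in\bX$ let $\bG/U$ be the category of objects $V\in\bG$ equipped with a
smooth map $V\to U$ over $X$. The push-forward is the left exact functor
$$f_*:\PrAb\bG\to\PrAb\bX\ ,\qquad f_*F(U):=\lim_{V\in\bG/U}F(V)\ .$$

\subsubsection{}
Let $\lambda\in\Omega^3(X)$ be any closed form which represents the real image of
the Dixmier--Douady class of $G$. Throughout, we omit pull-backs of forms along
evident maps from the notation. The complex $\Omega^\cdot[[z]]_\lambda$ on $\bX$ is
given in degree $n$ by
$$U\mapsto\bigoplus_{k\ge0}\Omega^{n-2k}(U)\,z^k\ ,\qquad
d_\lambda(\omega z^k):=d\omega\,z^k+k\,\lambda\wedge\omega\,z^{k-1}\ .$$
The sum is finite, so there is no difference between power series and polynomials
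in a fixed degree. The differential $d_\lambda$ is the derivation which extends $d$
and sends $z$ to $\lambda$. The substitution $z\mapsto-z$ exchanges $\lambda$ and
$-\lambda$, so the sign convention for the Dixmier--Douady class does not matter.

\begin{theorem}\label{main}
There is an isomorphism
$$Rf_*\circ Ri(i^\sharp\R_\bG)\cong\Omega^\cdot[[z]]_\lambda
\qquad\mbox{in } D^+(\PrAb\bX)\ .$$
Consequently
$i^\sharp\circ Rf_*\circ Ri(i^\sharp\R_\bG)\cong\Omega^\cdot[[z]]_\lambda$
in $D^+(\ShAb\bX)$.
\end{theorem}

The second assertion is the theorem of Bunke, Schick and Spitzweck. Since
$\bG/X=\bG$, evaluation of the first assertion at $X$ identifies $H^*(G;\R)$ with
the cohomology of $(\Omega^\cdot(X)[z],d_\lambda)$.

\subsection{Weil algebras, gerbes and earlier work}

\subsubsection{}
The proof in \cite{BSS} first represents $Rf_*\circ Ri$ by means of the simplicial
manifold of an atlas. A comparison map into this model is defined by cup powers of
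a gerbe connection. To see that it is a quasi-isomorphism, the authors prove a
derived base change theorem and the compatibility of pull-back with sheafification,
and so reduce to the stack $[*/S^1]$. There they use the simplicial de Rham theorem
and the ring $H^*(BS^1;\R)$, and finally they check that the connection gives a
non-zero class. The theorem and its simplicial model are taken up again in
\cite{BSSper}, and a version for orbifolds is treated in \cite{BSSin}. We are not
aware of a different proof of the sheaf-theoretic statement. On the level of global
cohomology, the answer is the one predicted by the Hirsch lemma for principal
$K(\Z,2)$-fibrations \cite{GM}.

\subsubsection{}
Our argument shares two standard ingredients with \cite{BSS}, namely the de Rham
resolution (Lemma \ref{derham}) and the choice of a gerbe connection
(\ref{conn}). We include proofs of both. None of the steps listed in the preceding
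paragraph is needed. Apart from the Poincar\'e lemma and partitions of unity, the
only cohomology calculation is that of the algebra on two generators $a,u$ with
differential $a\mapsto u$. In particular the cohomology of $[*/S^1]$ is obtained as
the special case $X=*$.

\subsubsection{}
The tools are classical. The algebra just mentioned is the Weil algebra of $S^1$
\cite{Cartan}. The affine spaces $\cC(V)$ and the two-forms $B_a$ of
Lemma \ref{compatible} are Brylinski's connective structure and curving
\cite{Bry}, in the description given, up to sign, by Murray \cite[Sec.~9]{Murray}.
Lemma \ref{coind} is a form of Shapiro's lemma.

The definition of our complex was suggested by the theorem of Freed and Hopkins
\cite{FH} that the Weil algebra is the de Rham complex of the universal bundle with
connection. Also closely related are the calculations of the cohomology of
differential forms on classifying and quotient stacks by Bott \cite{Bott}, Getzler
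\cite{Getzler}, Behrend \cite{Behrend} and Totaro \cite{Totaro}. In these, symmetric
powers of the dual Lie algebra appear, and for compact groups averaging removes the
higher group cohomology. Behrend also considers gerbes with flat connection. We do
not use these results. What this note adds is the observation that a connective
structure glues the Weil algebras into an $f_*$-acyclic resolution on the gerbe,
whose push-forward can be read off.

\section{Acyclic presheaves on a gerbe}

\subsection{The de Rham complex}

\subsubsection{}
We use Cartan's criterion in the following form \cite[Tag 03F9]{Stacks}. Let $F$ be
an abelian sheaf on a site. Suppose that every covering of every object has a
refinement for which the \v{C}ech cohomology of $F$ vanishes in positive degrees.
Then $H^k(V;F)=0$ for all objects $V$ and all $k\ge1$.

Let $\Omega^\cdot$ denote the complex of presheaves $V\mapsto\Omega^\cdot(V)$ on
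$\bG$.

\begin{lem}\label{derham}
Each $\Omega^q$ is a sheaf, and $Ri(i^\sharp\R_\bG)\cong\Omega^\cdot$ in
$D^+(\PrAb\bG)$.
\end{lem}
\proof
Submersions have local sections, so every covering in $\bG$ is refined by an open
covering. Hence the sheaf condition can be tested on open coverings, and $\Omega^q$
is a sheaf. By the Poincar\'e lemma $i^\sharp\R_\bG\to\Omega^\cdot$ is a resolution.
The higher \v{C}ech cohomology of $\Omega^q$ for an open covering vanishes by a
partition of unity \cite[Prop.~8.5]{BT}. Cartan's criterion gives
$R^ki(\Omega^q)(V)=H^k(V;\Omega^q)=0$ for $k\ge1$, so this resolution computes $Ri$.
\hB

The first two sentences of the proof also apply to $\bX$. Thus
$\Omega^\cdot[[z]]_\lambda$ is a complex of sheaves.

\subsection{Presheaves induced from an atlas}

\subsubsection{}\label{atlas}
Fix a locally finite good open covering $(X_j)$ of $X$ with sections
$s_j:X_j\to G$, and put $A:=\bigsqcup_jX_j$. For a manifold $V$ over $G$ set
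$$P_V:=V\times_GA\ .$$
Its points are triples $(v,x,\phi)$, where $\phi$ is an isomorphism from the image
of $v\in V$ to the image of $x\in A$ in $G$. By the gerbe axioms, the action of the
band on $\phi$ makes
$$P_V\to V\times_XA=\bigsqcup_jV\times_XX_j$$
a principal $S^1$-bundle, naturally in $V$. In particular $\pi:P_V\to V$ is a
surjective submersion. Therefore $A\in\bG$, and $P_V$ is the product of $V$ and $A$
in $\bG$ whenever $V\in\bG$. For $U\in\bX$ we regard $U\times_XA$ as an object of
$\bG$ through its projection to $A$.

\subsubsection{}
For $F\in\PrAb\bG$ we define the presheaf $F^A$ by $F^A(V):=F(P_V)$.

\begin{lem}\label{coind}
The presheaf $F^A$ is $f_*$-acyclic. For $U\in\bX$, pull-back along the maps
$P_V\to U\times_XA$, where $V\in\bG/U$, gives an isomorphism
$F(U\times_XA)\cong f_*F^A(U)$.
\end{lem}
\proof
Let $h_V$ be the presheaf of sets represented by $V\in\bG$. For every presheaf of
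sets $S$ we have a natural bijection
\begin{equation}\label{adj}
\Hom(S,F^A)\cong\Hom(S\times h_A,F)\ .
\end{equation}
For $S=h_V$ this is the Yoneda lemma, and the general case follows by taking
colimits. Now take $S(V):=\Hom_X(V,U)$. The left-hand side of (\ref{adj}) is then
$f_*F^A(U)$, by \ref{push}. The presheaf $S\times h_A$ is represented by
$U\times_XA$, so the right-hand side is $F(U\times_XA)$. This proves the second
assertion.

The functor $F\mapsto F^A$ is exact. By (\ref{adj}) it has the exact left adjoint
$L\mapsto L\otimes\Z[h_A]$, so it preserves injectives. An injective resolution
$I^\cdot$ of the presheaf $F$ therefore gives an injective resolution $(I^\cdot)^A$
of $F^A$. For $k\ge1$ we get
$R^kf_*(F^A)(U)\cong H^k(I^\cdot(U\times_XA))=0$.
\hB

\section{The Weil complex}

\subsection{Connections}

\subsubsection{}\label{conn}
We write $\delta$ for the \v{C}ech differential on iterated fibre products. In the
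two lowest degrees it is $\pr_1^*-\pr_0^*$ and $\pr_{12}^*-\pr_{02}^*+\pr_{01}^*$.
We fix a connection on $G$ with curvature $\lambda$ \cite{Murray,Hitchin}. This is
a connection form $\alpha$ on the $S^1$-bundle $A\times_GA\to A\times_XA$ together
with a form $\beta\in\Omega^2(A)$ such that
\begin{equation}\label{ab}
\delta\alpha=0\ ,\qquad d\alpha=\delta\beta\ ,\qquad d\beta=\lambda\ .
\end{equation}

For completeness we recall why it exists. Choose isomorphisms
$\sigma_{jk}:s_j\to s_k$ over the double intersections, and write
$\sigma_{kl}\circ\sigma_{jk}=\sigma_{jl}+g_{jkl}$ with real functions $g_{jkl}$. The
integral cocycle $\delta g$ represents the Dixmier--Douady class. In the
\v{C}ech--de Rham complex of $(X_j)$ \cite[\S8]{BT}, the hypothesis on $\lambda$
says that there are cochains $\beta,\gamma,h$ with $d\beta=\lambda$,
$d\gamma=\delta\beta$, $dh=\delta\gamma$ and $\delta h=\delta g$. Write
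$h-g=\delta e$ and replace $\gamma$ by $\gamma-de$, so that $\delta\gamma=dg$. Let
$t$ be the fibre coordinate on $A\times_GA$ defined by the $\sigma_{jk}$. Then
$\delta(dt)=-dg$, and $\alpha:=dt+\gamma$ satisfies (\ref{ab}).

\subsubsection{}
Let $V\in\bG$. The projection $P_V\to A$ maps the fibre powers of $P_V$ over $V$ to
those of $A$ over $G$. We thus obtain forms $\beta$ on $P_V$ and $\alpha$ on
$P_V\times_VP_V$ which again satisfy (\ref{ab}). We set
$$\cC(V):=\{a\in\Omega^1(P_V)\mid\delta a=\alpha\}\ .$$
By the sheaf property we can identify $\Omega^\cdot(V)$ with the kernel of $\delta$
on $\Omega^\cdot(P_V)$.

\begin{lem}\label{compatible}
\begin{enumerate}
\item $\cC(V)$ is a non-empty affine space over $\Omega^1(V)$.
\item Every $a\in\cC(V)$ is a connection form on $P_V\to V\times_XA$.
\item The form $B_a:=\beta-da$ belongs to $\Omega^2(V)$, and $dB_a=\lambda$.
\end{enumerate}
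\end{lem}
\proof
If $\sigma$ is a local section of $\pi:P_V\to V$, then $\delta\alpha=0$ shows that
$(\sigma\circ\pi,\id)^*\alpha$ solves $\delta a=\alpha$ over the domain of
$\sigma$. A partition of unity on $V$ combines such solutions into a global one.
The solutions form a coset of $\ker\delta=\Omega^1(V)$. This proves 1.

Let $S^1$ act on the second factor of $P_V\times_VP_V$. The map to $A\times_GA$,
which sends $(\phi_0,\phi_1)$ to $\phi_1\circ\phi_0^{-1}$, is equivariant. Hence
$\pr_1^*a=\alpha+\pr_0^*a$ is invariant and takes the value $1$ on the generating
vector field. The same is then true of $a$, which proves 2.

Finally, (\ref{ab}) gives $\delta B_a=\delta\beta-d\alpha=0$ and
$dB_a=d\beta=\lambda$.
\hB

\subsection{The Weil complex is a resolution}

\subsubsection{}
For $V\in\bG$ choose $a\in\cC(V)$ and consider the graded subalgebra
$$E^\cdot(V):=\Omega^\cdot(V)\oplus a\wedge\Omega^{\cdot-1}(V)
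\ \subset\ \Omega^\cdot(P_V)\ .$$
By part 1 of Lemma \ref{compatible} it does not depend on $a$. By part 2,
contraction with the generating vector field recovers $\omega_1$ from
$\omega_0+a\wedge\omega_1$. So $E^\cdot(V)$ is the free graded commutative
$\Omega^\cdot(V)$-algebra on $a$.

\begin{ddd}\label{weil}
The Weil complex is the algebra $W^\cdot(V):=E^\cdot(V)[z]$, where $\deg z=2$, with
the derivation $D$ of degree one given by
$$D\omega:=d\omega\quad(\omega\in\Omega^\cdot(V))\ ,\qquad Dz:=\lambda\ ,\qquad
Da:=z-B_a\ .$$
\end{ddd}

For $\eta\in\Omega^1(V)$ we have $D(a+\eta)=z-B_a+d\eta=z-B_{a+\eta}$. Hence $D$ is
independent of $a$, too. A morphism $V'\to V$ in $\bG$ pulls $a$ back to an element
$a'\in\cC(V')$, and $B_a$ to $B_{a'}$. Therefore $E^\cdot$ is a subpresheaf of
$(\Omega^\cdot)^A$, and $D$ is an endomorphism of the presheaf $W^\cdot$.

\subsubsection{}
A change of variable determines the cohomology of $W^\cdot$.

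\begin{lem}\label{resolution}
We have $D^2=0$, and the inclusion $\Omega^\cdot\to W^\cdot$ is a quasi-isomorphism
of complexes of presheaves.
\end{lem}
\proof
Fix $V$ and $a$, and replace the generator $z$ by $u:=z-B_a$. Then $Da=u$ and
$Du=\lambda-dB_a=0$. So $W^\cdot(V)$ is the tensor product of $(\Omega^\cdot(V),d)$
with the complex which has the basis $u^k,au^k$ $(k\ge0)$ and the differential
$au^k\mapsto u^{k+1}$, $u^k\mapsto0$. The latter is the direct sum of $\R\cdot1$
and a contractible complex.
\hB

\subsection{Calculation of the push-forward}

\subsubsection{}
It remains to apply $Rf_*$ to the terms of $W^\cdot$. The differential plays no role
in this step.

\begin{lem}\label{average}
Each $E^q$ is $f_*$-acyclic. For $U\in\bX$, pull-back along the maps $V\to U$,
where $V\in\bG/U$, gives an isomorphism $\Omega^q(U)\cong f_*E^q(U)$.
\end{lem}
\proof
We construct a retraction $r:(\Omega^q)^A\to E^q$. Fix a partition of unity
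$(\rho_j)$ on $X$ subordinate to $(X_j)$. For every manifold $V$ over $X$ it gives a
map
$$\rho:\Omega^\cdot(V\times_XA)\to\Omega^\cdot(V)\ ,\qquad
(\omega_j)_j\mapsto\sum_j\rho_j\omega_j\ .$$
This map is natural in $V$, is $\Omega^\cdot(V)$-linear, and restricts to the
identity on $\Omega^\cdot(V)$.

Let $V\in\bG$, $a\in\cC(V)$ and $\omega\in\Omega^q(P_V)$. Since $a$ is a connection
form, the average of $\omega$ over $S^1$ can be written uniquely as
$\omega_0+a\wedge\omega_1$ with $\omega_0,\omega_1\in\Omega^\cdot(V\times_XA)$.
We put
$$r(\omega):=\rho(\omega_0)+a\wedge\rho(\omega_1)\in E^q(V)\ .$$
Replacing $a$ by $a+\eta$ replaces $\omega_0$ by $\omega_0-\eta\wedge\omega_1$ and
keeps $\omega_1$. By the linearity of $\rho$ this does not change $r(\omega)$. It
follows that $r$ is natural in $V$, and it is clearly the identity on $E^q$. Thus
$E^q$ is a direct summand of $(\Omega^q)^A$, and so it is $f_*$-acyclic by
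Lemma \ref{coind}.

Moreover, $f_*E^q(U)$ is the image of $f_*r$. By Lemma \ref{coind} an element of
$f_*(\Omega^q)^A(U)$ is the family of pull-backs to the manifolds $P_V$ of a unique
form $\omega\in\Omega^q(U\times_XA)$. The map $P_V\to U\times_XA$ factors through
$V\times_XA$, so these pull-backs are invariant and have $\omega_1=0$. Hence $f_*r$
sends this family to the family of pull-backs of $\rho(\omega)\in\Omega^q(U)$. In
other words, $f_*r$ is the projection $\rho$ of $\Omega^q(U\times_XA)$ onto its
subspace $\Omega^q(U)$.
\hB

\subsubsection{}
We can now prove Theorem \ref{main}. The presheaf $W^n$ is the finite direct sum of
the $E^{n-2k}z^k$. By Lemma \ref{average} it is $f_*$-acyclic, and the pull-back
maps $\Omega^\cdot(U)[z]\to\Omega^\cdot(V)[z]\subset W^\cdot(V)$ induce an
isomorphism of graded presheaves
$$\Omega^\cdot[[z]]_\lambda\stackrel{\sim}{\longrightarrow}f_*W^\cdot\ .$$
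It is an isomorphism of complexes, since by Definition \ref{weil} the derivation $D$
restricts to $d_\lambda$ on $\Omega^\cdot(V)[z]$. A lower bounded complex of
$f_*$-acyclic presheaves computes $Rf_*$. With Lemmas \ref{derham} and
\ref{resolution} we obtain
$$Rf_*\circ Ri(i^\sharp\R_\bG)\cong Rf_*(\Omega^\cdot)\cong Rf_*(W^\cdot)
\cong f_*W^\cdot\cong\Omega^\cdot[[z]]_\lambda$$
in $D^+(\PrAb\bX)$. The right-hand side is a complex of sheaves, so the exact
functor $i^\sharp$ turns this into the second assertion of the theorem.
\hB

\begin{thebibliography}{99}

\bibitem{Behrend}
K.~Behrend.
\newblock On the de Rham cohomology of differential and algebraic stacks.
\newblock {\em Adv. Math.}, 198:583--622, 2005. arXiv:math/0410255.

\bibitem{Bott}
R.~Bott.
\newblock On the Chern--Weil homomorphism and the continuous cohomology of Lie
groups.
\newblock {\em Adv. Math.}, 11:289--303, 1973.

\bibitem{BT}
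R.~Bott and L.~W. Tu.
\newblock {\em Differential forms in algebraic topology}.
\newblock Graduate Texts in Mathematics 82. Springer, 1982.

\bibitem{Bry}
J.-L. Brylinski.
\newblock {\em Loop spaces, characteristic classes and geometric quantization}.
\newblock Progress in Mathematics 107. Birkh\"auser, 1993.

\bibitem{BSS}
U.~Bunke, Th.~Schick, and M.~Spitzweck.
\newblock Sheaf theory for stacks in manifolds and twisted cohomology for
$S^1$-gerbes.
\newblock {\em Algebr. Geom. Topol.}, 7:1007--1062, 2007. arXiv:math/0603698.

\bibitem{BSSin}
U.~Bunke, Th.~Schick, and M.~Spitzweck.
\newblock Inertia and delocalized twisted cohomology.
\newblock arXiv:math/0609576.

\bibitem{BSSper}
U.~Bunke, Th.~Schick, and M.~Spitzweck.
\newblock Periodic twisted cohomology and $T$-duality.
\newblock {\em Ast\'erisque}, 337, 2011. arXiv:0805.1459.

\bibitem{Cartan}
H.~Cartan.
\newblock Notions d'alg\`ebre diff\'erentielle; application aux groupes de Lie et
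aux vari\'et\'es o\`u op\`ere un groupe de Lie.
\newblock In {\em Colloque de topologie (espaces fibr\'es), Bruxelles, 1950},
pages 15--27. 1951.

\bibitem{FH}
D.~S. Freed and M.~J. Hopkins.
\newblock Chern--Weil forms and abstract homotopy theory.
\newblock {\em Bull. Amer. Math. Soc.}, 50:431--468, 2013. arXiv:1301.5959.

\bibitem{Getzler}
E.~Getzler.
\newblock The equivariant Chern character for non-compact Lie groups.
\newblock {\em Adv. Math.}, 109:88--107, 1994.

\bibitem{GM}
P.~Griffiths and J.~Morgan.
\newblock {\em Rational homotopy theory and differential forms}.
\newblock Progress in Mathematics 16. Birkh\"auser, 1981.

\bibitem{Hitchin}
N.~Hitchin.
\newblock Lectures on special Lagrangian submanifolds.
\newblock In {\em Winter School on Mirror Symmetry, Vector Bundles and Lagrangian
Submanifolds}, AMS/IP Stud. Adv. Math. 23, pages 151--182. Amer. Math. Soc., 2001.

\bibitem{Murray}
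M.~K. Murray.
\newblock Bundle gerbes.
\newblock {\em J. London Math. Soc. (2)}, 54:403--416, 1996. arXiv:dg-ga/9407015.

\bibitem{Stacks}
The Stacks Project Authors.
\newblock {\em The Stacks Project}, chapter ``Cohomology on Sites''.
\newblock \url{https://stacks.math.columbia.edu}.

\bibitem{Totaro}
B.~Totaro.
\newblock Hodge theory of classifying stacks.
\newblock {\em Duke Math. J.}, 167:1573--1621, 2018. arXiv:1703.03545.

\end{thebibliography}
\end{document}
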